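\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\Car}{\mathscr C}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}

\title[The Arakelov inequality via the Cartier operator]
{The Arakelov inequality for Hodge--Witt fibered surfaces via the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:S\to C$ be a semistable fibration of genus $g$ in characteristic $p>0$, with $s$ singular fibers over a base of genus $b$. Sun and Xu proved that
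$$
 \deg f_*\omega_{S/C}\le \frac g2(2b-2+s)
$$
when $S$ is Hodge--Witt and $s\ge2$. We give a short proof based on the Cartier operator, Serre duality and Riemann--Roch on $C$, with no crystalline or $\ell$-adic cohomology. The main point is that a nonzero global section of the kernel of the Kodaira--Spencer map cannot vanish along a smooth fiber. Iterating the argument removes the hypothesis $s\ge2$ when $b\ge1$, and lowers $g$ to $g-q_f$, where $q_f=\dim\Alb(S)-b$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $f:S\to C$ be a semistable fibration of genus $g\ge2$ over $k$. This means that $S$ is a smooth projective surface, $C$ is a smooth projective curve, the generic fiber is smooth of genus $g$, and all geometric fibers are connected reduced curves with at most nodes. Write $b$ for the genus of $C$, $\Sigma\subset C$ for the set of critical values, and $s=|\Sigma|$. We are concerned with the inequality
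\begin{equation}\label{eq:arakelov}
 \deg f_*\omega_{S/C}\le\frac g2(2b-2+s).
\end{equation}

Over $\mathbb C$, bounds of this kind go back to Arakelov \cite{Arakelov} and Faltings \cite{Faltings}. In characteristic $p$ some hypothesis is necessary, since Frobenius base change multiplies the left side by $p$ and does not change the right side. For nonzero Kodaira--Spencer class, Lu--Sheng--Zuo \cite{LSZ} and Yuan--Zhang \cite{YZ} gave bounds that are quadratic in $g$. Xu \cite{Xu} obtained \eqref{eq:arakelov} for liftable fibrations, and Cheng \cite{Cheng} treated liftable abelian schemes. Sun--Xu recently found a sufficient condition that involves only the surface $S$.

\begin{theorem}[{Sun--Xu \cite[Theorem~1.2]{SunXu}}]\label{thm:main}
If $S$ is Hodge--Witt and $s\ge2$, then \eqref{eq:arakelov} holds.
\end{theorem}

Their proof adapts the method of Lu--Tan--Yu--Zuo \cite{LTYZ}. It rests on the slope, domino and Hodge--Witt numbers of Crew and Ekedahl \cite{Crew,Ekedahl}, on crystalline Chern classes, and on an Albanese estimate for the singular fibers. Over finite fields, related formulas linking the degree of the Hodge bundle to Frobenius slopes appear in the work of Ulmer \cite{Ulmer} and Lai--Longhi--Suzuki--Tan--Trihan \cite{LLSTT}.

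Over $\mathbb C$ there is a more direct route \cite{Peters,JostZuo}. One only has to bound the degree of the kernel $K\subset f_*\omega_{S/C}$ of the Kodaira--Spencer map, and Higgs semistability gives $\deg K\le0$. As Sun--Xu point out \cite[\S7.1]{SunXu}, this semistability can fail in characteristic $p$.

\begin{question}
Does the Hodge--Witt condition bound $\deg K$ directly?
\end{question}

We show that it does. If $S$ is Hodge--Witt, then $H^0(C,K(-P))=0$ for every closed point $P\notin\Sigma$. Riemann--Roch turns this into $\deg K\le rb$, where $r=\rk K$, and the classical argument then gives
\begin{equation}\label{eq:refined}
 \deg f_*\omega_{S/C}\le\frac g2(2b-2+s)-\frac r2(s-2).
\end{equation}
This proves Theorem~\ref{thm:main}. The vanishing comes from a dimension count. From a nonzero section of $K(-P)$, the Cartier operator would produce quotients of $H^2(S,W\OO_S)$ that are $k$-vector spaces of arbitrarily large dimension.

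The estimate \eqref{eq:refined} also yields the second inequality of Sun--Xu, in which $b_1(S)=2\dim\Alb(S)$ is the first Betti number.

\begin{theorem}[{Sun--Xu \cite[Theorem~1.4]{SunXu}}]\label{thm:P1}
If $S$ is Hodge--Witt, $C=\mathbb P^1$, and $f$ is relatively minimal and non-isotrivial, then
\[
 \deg f_*\omega_{S/\mathbb P^1}\le\frac g2(s-2)-\frac12b_1(S).
\]
\end{theorem}

An iteration of the same argument gives a stronger statement, which covers smooth fibrations over bases of positive genus. Put $q_f=\dim\Alb(S)-b\ge0$.

\begin{theorem}\label{thm:general}
If $S$ is Hodge--Witt and $2b-2+s\ge0$, then
\[
 \deg f_*\omega_{S/C}\le\frac{g-q_f}2(2b-2+s).
\]
\end{theorem}

Several of our tools are classical. The map in Lemma~\ref{lem:serre} is due to Serre \cite{Serre}. The pairing in Lemma~\ref{lem:pairing} is an iterate of the duality pairing used by Milne \cite{Milne}. The first step of Proposition~\ref{prop:vanishing} is a logarithmic form of Nygaard's theorem \cite{Nygaard} that global $1$-forms are closed when $H^2(S,W\OO_S)$ is finitely generated. Over $\mathbb C$, the closed sections of $K$ are used to study the unitary summand of the Hodge bundle; see \cite{GST}. What we add is the inequality of Lemma~\ref{lem:euler} and its use to exclude zeros of sections of $K$.

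Section~\ref{sec:prelim} introduces $K$ and the sheaves $B_n$. Section~\ref{sec:estimates} contains the vanishing result, and Section~\ref{sec:proofs} deduces Theorems~\ref{thm:main} and~\ref{thm:P1}. Section~\ref{sec:general}, which is not needed for these two theorems, proves Theorem~\ref{thm:general}. Section~\ref{sec:further} describes the scope of the method.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Conventions}

Sheaves and cohomology are taken in the Zariski topology, so the cohomology of any abelian sheaf vanishes above the dimension of the variety \cite[III.2.7]{Hartshorne}. For a sheaf $M$ of $k$-vector spaces on $C$, we put $\chi(M)=h^0(M)-h^1(M)$ when both terms are finite. Since $k$ is perfect, a bijection that is semilinear for a power of Frobenius preserves dimensions. For instance, the sheaf $\OO_C^p$ of $p$-th powers has $\chi(\OO_C^p)=\chi(\OO_C)$.

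We need two standard facts.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item On a smooth variety, the Cartier operator $\Car$ is an additive surjection from the sheaf of closed $i$-forms onto $\Omega^i$, with kernel $d\Omega^{i-1}$. It commutes with pullbacks and with wedge products of closed forms. It satisfies $\Car(a^p\omega)=a\,\Car\omega$ and $\Car(a^{p-1}da)=da$. See \cite[Theorem~7.2]{Katz}. The same holds for rational forms.
\item A $p^{-1}$-linear endomorphism of a nonzero finite-dimensional $k$-vector space has an eigenvector. Indeed, either it has a kernel, or it is bijective and has a basis of fixed vectors \cite[\S14]{Mumford}.
\end{enumerate}

\subsection{The kernel of the Kodaira--Spencer map}

Put $D=f^{-1}(\Sigma)$, $L=\Omega^1_C(\log\Sigma)$ and $E=f_*\omega_{S/C}$. Semistability gives the exact sequence of vector bundles
\begin{equation}\label{eq:log}
 0\longrightarrow f^*L\longrightarrow\Omega^1_S(\log D)\longrightarrow\omega_{S/C}\longrightarrow0.
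\end{equation}
Since $R^1f_*\OO_S=E^\vee$, its direct image is
\[
 0\longrightarrow L\longrightarrow f_*\Omega^1_S(\log D)\longrightarrow E
 \xrightarrow{\ \theta\ }E^\vee\otimes L,
\]
where $\theta$ is the Kodaira--Spencer map. Thus
\[
 K:=\ker\theta=f_*\Omega^1_S(\log D)/L
\]
is a subbundle of $E$. We denote its rank by $r$.

A local section of $K$ is represented by a logarithmic form $\omega$ on $f^{-1}(U)$, with $U\subset C$ open. Let $\Gamma$ be a component of $D$ over $U$, and let $t$ be a local parameter at $f(\Gamma)$. The residue of $\omega$ along $\Gamma$ is a regular function on the normalization of this complete curve, hence a constant $c$. As the fibers are reduced,
\begin{equation}\label{eq:residue}
 \omega=c\,\frac{dt}t+\omega',\qquad\text{with $\omega'$ regular at the generic point of $\Gamma$.}
\end{equation}

Forms pulled back from $C$ are closed. Hence exterior differentiation induces a map
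\[
 d:K\longrightarrow f_*\Omega^2_S(D)=L\otimes E,\qquad d(u\omega)=du\otimes\omega+u\,d\omega.
\]
Let $Z\subset K$ be its kernel, the sheaf of \emph{closed} sections. If $\omega$ is closed, then $\Car\omega$ is logarithmic in codimension one by \eqref{eq:residue}, and therefore everywhere. Since also $\Car(L)\subset L$, we obtain a map $\Car:Z\to K$.

\subsection{The Hodge--Witt condition}

The surface $S$ is \emph{Hodge--Witt} if every $H^j(S,W\Omega^i_S)$ is finitely generated over $W=W(k)$. We use this only for $H^2(S,W\OO_S)$.

Following \cite[Chapter~0, \S2.2]{Illusie}, define subsheaves of $\Omega^1_S$ by
\[
 B_0=0,\qquad B_n=\{\beta: d\beta=0,\ \Car\beta\in B_{n-1}\}.
\]
With the action $a\cdot\beta=a^{p^n}\beta$, the sheaf $B_n$ is a coherent $\OO_S$-module. By (P1), the map $\Car:B_n\to B_{n-1}$ is an $\OO_S$-linear surjection with kernel $B_1=d\OO_S$.

\begin{lemma}[Serre]\label{lem:serre}
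If $S$ is Hodge--Witt, then $h^2(S,B_n)$ is bounded independently of $n$.
\end{lemma}

\begin{proof}
Consider the map
\[
 \delta_n:W\OO_S\longrightarrow\Omega^1_S,\qquad
 (a_0,a_1,\dots)\longmapsto\sum_{i=0}^{n-1}a_i^{p^{n-1-i}-1}da_i.
\]
Over $\mathbb Z$, this expression is $p^{1-n}$ times the differential of the ghost component $\sum_{i<n}p^ia_i^{p^{n-1-i}}$, which is a ring homomorphism. So $\delta_n$ is additive, and $\delta_n(\lambda x)=\lambda_0^{p^{n-1}}\delta_n(x)$ for $\lambda\in W$. Its values are closed, its image contains $B_1$, and $\Car\delta_n=\delta_{n-1}$. By induction, its image is $B_n$.

Since $H^3(S,\ker\delta_n)=0$, the map $H^2(S,W\OO_S)\to H^2(S,B_n)$ is onto. The images of a fixed finite set of $W$-generators therefore span $H^2(S,B_n)$ over $k$.
\end{proof}

\section{Estimates for the Kodaira--Spencer kernel}\label{sec:estimates}

From now on, $S$ is Hodge--Witt.

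\subsection{An inequality of Euler characteristics}

Put $\TT_n=f_*\mathcal Hom(B_n,\Omega^2_S)$. Composition with the surjections $\Car:B_n\to B_{n-1}$ gives inclusions
\[
 0=\TT_0\subset\TT_1\subset\TT_2\subset\cdots.
\]
By Serre duality and Lemma~\ref{lem:serre},
\begin{equation}\label{eq:bounded}
 h^0(C,\TT_n)=\dim\Hom(B_n,\Omega^2_S)=h^2(S,B_n)\quad\text{is bounded.}
\end{equation}

\begin{lemma}\label{lem:pairing}
The formula $\phi_n(\omega)(\beta)=\Car^n(\beta\wedge\omega)$ defines a map of sheaves $\phi_n:K\to\TT_n$, which is $p^{-n}$-linear over $k$. For $n\ge1$ and a local section $\omega$ of $K$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\omega$ is closed, then $\phi_n(\omega)=\phi_{n-1}(\Car\omega)$;
\item if $\phi_n(\omega)$ lies in $\TT_{n-1}$, then $\omega$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
For any rational $1$-form $\omega$ on $S$, the formula gives an $\OO_S$-linear map from $B_n$ to the rational $2$-forms. If $\omega$ is closed, then
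\[
 \Car^n(\beta\wedge\omega)=\Car^{n-1}(\Car\beta\wedge\Car\omega),
\]
which is (i). If $\omega$ is pulled back from $C$, this identity can be applied $n$ times, and $\Car^n\beta=0$ gives $\phi_n(\omega)=0$. Thus $\phi_n$ is well defined on $K$. For the same reason, the term $c\,dt/t$ in \eqref{eq:residue} contributes nothing. So the values of $\phi_n(\omega)$ are regular in codimension one, hence regular, and $\phi_n$ maps $K$ into $\TT_n$.

If $\phi_n(\omega)$ lies in $\TT_{n-1}$, then it kills $B_1$. Since $\Car$ kills $d(a\omega)$, we get
\[
 \Car^n(a\,d\omega)=-\Car^n(da\wedge\omega)=0\qquad\text{for all }a\in k(S).
\]
If $d\omega\ne0$, then $a\,d\omega$ runs through all rational $2$-forms. This contradicts the surjectivity of $\Car$, and (ii) follows.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $M\subset K$ be a subsheaf of $k$-vector spaces such that $M$ and $M\cap Z$ have finite-dimensional cohomology. If $\Car(M\cap Z)\subset M$, then
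\[
 \chi(M)\le\chi(M\cap Z).
\]
\end{lemma}

\begin{proof}
Put $M_0=0$ and $M_n=\phi_1(M)+\dots+\phi_n(M)\subset\TT_n$. The kernel of the surjection $\phi_n:M\to M_n/M_{n-1}$ contains $M\cap Z$ by Lemma~\ref{lem:pairing}(i), and is contained in $M\cap Z$ by Lemma~\ref{lem:pairing}(ii). Hence
\[
 n\bigl(\chi(M)-\chi(M\cap Z)\bigr)=\chi(M_n)\le h^0(C,M_n)\le h^0(C,\TT_n).
\]
Now let $n\to\infty$ and use \eqref{eq:bounded}.
\end{proof}

\subsection{Zeros of global sections}

\begin{proposition}\label{prop:vanishing}
For every closed point $P\in C\setminus\Sigma$, we have $H^0(C,K(-P))=0$.
\end{proposition}

\begin{proof}
First, every $\omega\in H^0(C,K)$ is closed. Otherwise the constant sheaf $M=k\omega$ would have $\chi(M)=1$ and $M\cap Z=0$, contrary to Lemma~\ref{lem:euler}.

Thus $\Car$ acts on $H^0(C,K)$. The subspace $H^0(C,K(-P))$ consists of the sections whose pullback to the smooth curve $f^{-1}(P)$ is the zero $1$-form, so $\Car$ preserves it. Suppose that it is nonzero. By (P2), it contains some $\omega\ne0$ with $\Car\omega\in k\omega$. Put
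\[
 M=\OO_C(P)\,\omega\subset K.
\]
Since $d(u\omega)=du\otimes\omega$, a section $u\omega$ of $M$ is closed exactly when $u$ is a $p$-th power. A $p$-th power with at most a simple pole is regular. Hence $M\cap Z=\OO_C^p\,\omega$. Moreover, $\Car(v^p\omega)=v\,\Car\omega$ lies in $M$ for $v\in\OO_C$. Lemma~\ref{lem:euler} now gives $\chi(\OO_C(P))\le\chi(\OO_C)$, which is false.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:vanishing} and Riemann--Roch,
\begin{equation}\label{eq:degK}
 \deg K-rb=\chi(K(-P))\le0.
\end{equation}

The quotient $E/K$ is treated as in characteristic zero. On the generic fiber, $\theta$ is cup product with the extension class $\kappa$ of \eqref{eq:log}. So the form $\langle\theta(\alpha),\alpha'\rangle=\operatorname{tr}(\kappa\cup\alpha\alpha')$ is symmetric. Hence $\theta$ induces an injection $E/K\to(E/K)^\vee\otimes L$ between bundles of rank $g-r$. Comparing degrees gives
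\begin{equation}\label{eq:degquot}
 \deg E-\deg K\le\frac{g-r}2(2b-2+s).
\end{equation}
Adding \eqref{eq:degK} and \eqref{eq:degquot}, we find
\[
 \deg E\le\frac{g-r}2(2b-2+s)+rb=\frac g2(2b-2+s)-\frac r2(s-2).
\]
This is \eqref{eq:refined}. For $s\ge2$ it implies \eqref{eq:arakelov}.
\end{proof}

For the other two theorems we use Igusa's inequality $h^0(S,\Omega^1_S)\ge\dim\Alb(S)$ \cite{Igusa}. The kernel of $H^0(S,\Omega^1_S)\to H^0(C,K)$ consists of the sections of $L$ with regular pullback. Since the fibers are reduced, it equals $H^0(C,\Omega^1_C)$. Therefore
\begin{equation}\label{eq:igusa}
 h^0(C,K)\ge q_f.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:P1}]
By Proposition~\ref{prop:vanishing}, $H^0(C,K)$ injects into the fiber of $K$ at a point $P\notin\Sigma$. So \eqref{eq:igusa} gives $r\ge q_f=\frac12b_1(S)$. A non-isotrivial semistable fibration over $\mathbb P^1$ has $s\ge4$, by Nguyen \cite{Nguyen}. Hence $\frac r2(s-2)\ge\frac12b_1(S)$, and \eqref{eq:refined} gives the result.
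\end{proof}

\section{An arbitrary number of singular fibers}\label{sec:general}

We now apply the argument of Proposition~\ref{prop:vanishing} to quotients of $K$.

\begin{proposition}\label{prop:unipotent}
There is a subbundle $N\subset K$, possibly zero, that is an iterated extension of copies of $\OO_C$ and satisfies $H^0(C,K/N)=0$.
\end{proposition}

\begin{proof}
Choose a subbundle $N\subset K$ of maximal rank with the following properties, all of which hold for $N=0$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N$ is an iterated extension of copies of $\OO_C$;
\item near each point, $N$ has a frame $\omega_1,\dots,\omega_m$ of closed sections;
\item $\Car(N\cap Z)\subset N$ and $\chi(N\cap Z)=\chi(N)$.
\end{enumerate}

We claim that every nonzero $\bar\eta\in H^0(C,K/N)$ has a closed lift to $K$ near each closed point $P\in C$. The preimage $M\subset K$ of the constant sheaf $k\bar\eta$ has $\chi(M)=\chi(N)+1$. So $M\cap Z\ne N\cap Z$, by (c) and Lemma~\ref{lem:euler}. Hence $\bar\eta$ has a closed lift $\eta_0$ over some nonempty open set. Take any lift $\eta_1$ near $P$ and a frame as in (b), and write
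\[
 \eta_1=\eta_0+\sum u_i\omega_i,\qquad u_i\in k(C).
\]
Then $\sum du_i\otimes\omega_i=d\eta_1$ is a regular section of $L\otimes E$ at $P$. As $N$ is a subbundle of $E$, each $du_i$ has at most a simple pole at $P$. A pole of $u_i$ at $P$ must therefore have order divisible by $p$. Subtracting leading terms repeatedly, we get $u_i=v_i^p+w_i$ with $w_i$ regular at $P$. The lift $\eta_1-\sum w_i\omega_i=\eta_0+\sum v_i^p\omega_i$ is closed and regular at $P$. This proves the claim.

By the claim and (c), $\Car$ induces a $p^{-1}$-linear endomorphism of $H^0(C,K/N)$. Suppose that this space is nonzero, and choose an eigenvector $\bar\eta$. Let $N'\subset K$ be the preimage of $\OO_C\bar\eta$. Locally, $N'$ has a closed frame $\eta,\omega_1,\dots,\omega_m$, where $\eta$ lifts $\bar\eta$. A $k(C)$-linear combination of these sections is closed exactly when all its coefficients are $p$-th powers. Thus $N'\cap Z$ is an extension of $\OO_C^p\bar\eta$ by $N\cap Z$, and $N'$ satisfies (a)--(c).

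By maximality, $N'$ is not a subbundle of $K$. So $\bar\eta$ vanishes at some point $P$. Let $M'\subset K$ be the preimage of $\OO_C(P)\bar\eta$. Since a $p$-th power has no simple pole, $M'\cap Z=N'\cap Z$. Hence $\Car(M'\cap Z)\subset M'$ and $\chi(M')=\chi(M'\cap Z)+1$. This contradicts Lemma~\ref{lem:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $N$ as in Proposition~\ref{prop:unipotent}, and put $m=\rk N$. Since $\deg N=0$ and $\chi(K/N)\le0$,
\[
 \deg K\le(r-m)(b-1)\le\frac{r-m}2(2b-2+s).
\]
With \eqref{eq:degquot}, this gives $\deg E\le\frac{g-m}2(2b-2+s)$. Finally, $m\ge h^0(C,N)=h^0(C,K)\ge q_f$ by \eqref{eq:igusa}.
\end{proof}

\section{Further discussion}\label{sec:further}

\subsection{Comparison with the complex argument}

We have not shown that the logarithmic Higgs bundle of a Hodge--Witt fibration is semistable. The bound $\deg K\le rb$ is weaker than the complex bound $\deg K\le0$ when $b>0$. It suffices because \eqref{eq:arakelov} allows $K$ to have degree up to $\frac r2(2b-2+s)$, and this number is at least $rb$ once $s\ge2$.

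\subsection{Surfaces that are not Hodge--Witt}

The Hodge--Witt hypothesis enters only through Lemma~\ref{lem:serre}. For arbitrary $S$, Sun--Xu prove a version of \eqref{eq:arakelov} corrected by the domino number $T^{0,2}(S)$ and by the geometric genera of the singular fibers \cite[Proposition~4.1]{SunXu}. We do not reprove that estimate, nor their example in characteristic $5$, which shows that Theorem~\ref{thm:main} is sharp.

\end{document}
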